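\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{C_{-\ell}}

\title{Density of $\CL$-critical signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naserasr, Pham and Wang proved that, with one exception, a signed graph on $n$ vertices which is critical for homomorphism to the negative $4$-cycle has at least $\frac{4n}{3}$ edges. We extend this to negative cycles of every length $\ell\geq3$: apart from an explicit finite family of subdivisions of $K_4$, every $\CL$-critical signed graph on $n$ vertices has at least $\lceil\frac{\ell n-\ell+4}{\ell-1}\rceil$ edges.

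For even $\ell$ this is the exact minimum for all large $n$ outside one residue class modulo $2\ell-2$. For every composite $\ell$ it is within one of the minimum for all large $n$. For $\ell=4$ we also describe the signed graphs with exactly $\frac{4n}{3}$ edges. It follows that for $n\geq9$ the minimum is $\lceil\frac{4n}{3}\rceil$, except for $n=18,24,30,\ldots$, where it is $\frac{4n}{3}+1$.
\end{abstract}

\section{Introduction}

A graph is \emph{$H$-critical} if it is minimal, under taking subgraphs, among the graphs with no homomorphism to $H$. A lower bound on the number of edges of such graphs shows that all sufficiently sparse graphs map to $H$. When $H$ is complete, the best bound was determined almost exactly by Kostochka and Yancey~\cite{KY}.

For cycles the question has been treated one length at a time. Leaving aside shorter odd cycles, Dvo\v{r}\'ak and Postle~\cite{DP} proved that a $C_5$-critical graph on $n$ vertices has at least $\frac{5n-2}{4}$ edges, and Postle and Smith-Roberge~\cite{PS} obtained $\frac{17n-2}{15}$ for $C_7$. Naserasr, Pham and Wang~\cite{NPW} brought in the even lengths by using the negative cycle $\CL$ as the target; for odd $\ell$ this is the same problem as before. Write $g(n,\ell)$ for the least number of edges of a $\CL$-critical signed graph on $n$ vertices. They proved the bound $\frac{4n}{3}$ for $\ell=4$, with one exception $\hat W$, and determined $g(n,4)$ to within one for $n\geq9$.

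Subdividing the sparsest $(\ell+1)$-critical graphs gives $\CL$-critical signed graphs whose ratio of edges to vertices tends to
\begin{equation}\label{eq:ore}
\frac{(\ell+2)(\ell-1)}{\ell^2-3}=\frac{\ell}{\ell-1}+\frac{2}{(\ell-1)(\ell^2-3)}.
\end{equation}
This ratio was proposed as the optimum for $\ell=5$ in~\cite{DP}, for $\ell=7$ in~\cite{PS}, and, with reservations, for all $\ell\geq5$ in~\cite{NPW}.

In this work we treat all lengths together. We prove that every $\CL$-critical signed graph on $n$ vertices has at least
\[
b(n,\ell)=\left\lceil\frac{\ell n-\ell+4}{\ell-1}\right\rceil
\]
edges, unless it is one of an explicit list of subdivisions of $K_4$ on $3\ell-5$ vertices. The case $\ell=4$ is the main theorem of~\cite{NPW}. The cases $\ell=5,7$ give $\frac{5n-1}{4}$ and $\frac{7n-3}{6}$. For even $\ell$ and $n\geq3\ell^2$ we show that $g(n,\ell)=b(n,\ell)$ whenever $n\not\equiv\ell-4\pmod{2\ell-2}$. For all composite $\ell$ and $n\geq3\ell^2$ the two numbers differ by at most one. So for composite $\ell$ the optimal ratio is $\frac{\ell}{\ell-1}$, and not~\eqref{eq:ore}. For $\ell=4$ we settle the remaining residue class too. We do not settle that class for even $\ell\geq6$, and for primes $\ell\geq5$ the gap displayed in~\eqref{eq:ore} remains.

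The lower bound starts from a lattice method of Alon, Buci\'c and Davies (see~\cite[Section~2]{Ja}). Jafari~\cite{Ja} applied it to flows, and combined it with an integrality argument to bound the density of $3$-flow-critical graphs. Naserasr~\cite{Na} gave the electrical form which we follow, and proved that signed bipartite planar graphs of negative girth at least $4k$ map to $C_{-2k}$. Applied to tensions in place of flows, the approximation lemma of~\cite{Ja} readily gives the coefficient $\frac{\ell}{\ell-1}$. The sharp additive constant and the list of exceptions need a new step, which compares two minimizers of the energy by the maximum principle.

Section~\ref{sec:hom} sets up the terminology. The lower bound is proved in Section~\ref{sec:critical}, and the matching constructions are in Section~\ref{sec:constructions}. Section~\ref{sec:four} applies these results to $\ell=4$.

\section{Signed graphs and homomorphisms}\label{sec:hom}

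A \emph{signed graph} $\hat G=(G,\sigma)$ is a graph with a sign on each edge. The sign of a path or cycle is the product of the signs of its edges. \emph{Switching} at a vertex reverses the signs of the edges at it, and we consider signed graphs up to switching. We write $\hat G\to\hat H$ if, after some switching, there is a vertex map taking each edge to an edge of the same sign. Throughout, $\ell\geq3$, and $\CL$ is the negative cycle of length $\ell$.

\subsection{$\CL$-coloring}

Label the vertices of $\CL$ by $0,\ldots,\ell-1$, with only the edge between $\ell-1$ and $0$ negative, and record a switching at a vertex by adding $\ell$ to its image. A homomorphism to $\CL$ then becomes a \emph{coloring}: a map $x:V(G)\to\Z_{2\ell}$ whose difference is $\pm1$ across each positive edge and $\ell\pm1$ across each negative edge.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item If $x$ is a coloring, then so are $-x$ and every translate of $x$.
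\item The possible differences between the ends of a positive path of length $j$ are $-j,-j+2,\ldots,j$. For a negative path, $\ell$ is added to each.
\item If $v_{\ell-1}v_0$ is the only negative edge of a cycle $v_0\cdots v_{\ell-1}$, then the colorings of this cycle are given by $x(v_i)=x(v_0)+\varepsilon i$ with $\varepsilon=\pm1$.
\end{enumerate}
\end{observation}

Following~\cite{NPW}, $\hat G$ is \emph{$\CL$-critical} if it is not colorable, all its proper subgraphs are, and it satisfies the \emph{girth conditions}: positive cycles have even length, and negative cycles have length in $\{\ell,\ell+2,\ldots\}$. The girth conditions say exactly that every cycle is colorable. Given the other two requirements, they only say that $\hat G$ is not a cycle.

\subsection{Interval systems}

We need a class of problems that is closed under contraction. Each edge of a multigraph gives two opposite \emph{arcs}. An \emph{arc function} is a real function taking opposite values on opposite arcs. For a function $y$ on the vertices, put $dy(uv)=y(v)-y(u)$. The value of a function on a set of edges or arcs is the sum of its values there.

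A \emph{system} is a multigraph $G=(V,E)$ with positive integer \emph{lengths} $L_e$ and an arc function $\gamma$ such that $\gamma(e)\in\frac12L_e+\Z$. A \emph{solution} is a map $y:V\to\Z$ such that each $\gamma(e)+dy(e)$ is within $\frac12L_e$ of a multiple of $\ell$. A system is \emph{critical} if it has no solution but all its proper subgraphs do. Solutions can be translated, so a critical system consists of a single block and has no bridge.

Let $\hat G$ satisfy the girth conditions. Choose an arc function $\nu$ equal to $\pm1$ on negative edges and to $0$ on positive edges. For every cycle $C$ the number $|C|+\ell\nu(C)$ is even. Hence there is $\pi:V\to\{0,1\}$ such that $d\pi+\ell\nu$ is odd on every arc. Put
\[
L_e=1,\qquad \gamma=\tfrac12(d\pi+\ell\nu).
\]
Then $y$ is a solution if and only if $\pi+2y$ is a coloring. Every coloring of a subgraph has the parity of $\pi$ after its components are translated, and we always choose this parity when extending a coloring. Thus a $\CL$-critical signed graph is a critical system. Modulo $\ell$, the sum $\gamma(C)$ is $0$ on positive cycles and $\ell/2$ on negative cycles.

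For $F\subseteq E$, let $\beta(F)$ be the dimension of the cycle space of $(V,F)$. The \emph{potential} of $F$ is
\[
\rho(F)=L(F)-\ell\beta(F).
\]
We identify subgraphs with their edge sets. For a connected signed graph,
\begin{equation}\label{eq:rho}
\rho(\hat G)=\ell(|V|-1)-(\ell-1)|E|.
\end{equation}

Given a solution $y_0$ of $(V,F)$, we obtain a system $G/F$ by contracting $F$ and using $\gamma+dy_0$ on the remaining arcs. If $y_1$ solves $G/F$, then $y_0+y_1$ solves $G$. The potential of a set $J$ in $G/F$ is $\rho(F\cup J)-\rho(F)$.

Finally, let $\Lambda$ be the closed set of all arc functions $r$ such that $r(C)\equiv\gamma(C)\pmod\ell$ for every directed cycle $C$.

\begin{lemma}\label{lem:violated}
If a system has no solution, then for each $r\in\Lambda$ there is a directed cycle $C$ with $r(C)\geq\frac12L(C)+1$.
\end{lemma}

\begin{proof}
Using a spanning forest, write $r=\gamma+dy'+\ell z$ with $y'$ real and $z$ an integer arc function. Consider the inequalities $dy(e)\leq\frac12L_e-\gamma(e)-\ell z(e)$, one for each arc. Their right sides are integers, and they have no integer solution. By the shortest path criterion, the right sides have sum at most $-1$ along some directed cycle. This is a cycle of $G$, since the two arcs of one edge have sum $L_e>0$.
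\end{proof}

\section{$\CL$-critical signed graphs}\label{sec:critical}

A \emph{theta graph} consists of three internally disjoint paths with the same two ends. No signed theta graph is $\CL$-critical. Indeed, two of its paths have the same sign, and hence the same parity, and the longer of them allows every difference that the shorter allows.

The first examples are therefore subdivisions of $K_4$. We call the six subdivided edges \emph{branch paths}, and the four subdivided triangles simply \emph{triangles}. Let $k_1,\ldots,k_4$ be positive integers with sum $\ell+1$. Replace each edge $ij$ of $K_4$ by a negative path of length $\ell-k_i-k_j$. Let $\mathcal W_\ell$ be the family of signed graphs obtained in this way. Each has $3\ell-5$ vertices, $3\ell-3$ edges and potential $-3$. The only member of $\mathcal W_4$ is the signed graph $\hat W$ of~\cite{NPW}.

\begin{proposition}\label{prop:W}
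Every member of $\mathcal W_\ell$ is $\CL$-critical.
\end{proposition}

\begin{proof}
In a coloring, the colors of the branch vertices $i$ and $j$ are at circular distance at least $k_i+k_j$. Going once around $\Z_{2\ell}$ gives $2\ell\geq2(\ell+1)$, so there is no coloring. The triangle avoiding $i$ is negative of length $\ell-2+2k_i$, and the other cycles are positive of length $2\ell-2$. So the girth conditions hold, and there is a critical subgraph. It is $2$-connected and is neither a cycle nor a theta graph, so it is the whole graph.
\end{proof}

We next describe the energy argument. Let $G$ be a connected system with positive edge weights $w_e$. Give the arc functions the inner product $\sum_e w_er(e)r'(e)$, with one term for each edge. A \emph{minimizer} is an element of $\Lambda$ of least norm. For an arc $e=uv$, let $\chi_e$ be the arc function equal to $1$ on $e$ and to $0$ on all other edges. Let
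\[
\psi_e=\chi_e-d\phi_e
\]
be its projection onto the orthogonal complement of $\{dy:y\in\mathbb R^V\}$. Then $\phi_e$ is \emph{harmonic} at each vertex other than $u,v$: its value there is the $w$-weighted average of its values at the neighbors. Kirchhoff's formula~\cite[Chapter~4]{LP} states that $\phi_e(v)-\phi_e(u)$ is the probability that $e$ lies in a random spanning tree $T$, chosen with probability proportional to $\prod_{f\in T}w_f$.

The next lemma is the version for tensions of the argument in~\cite[Section~3]{Na}, with exact weights.

\begin{lemma}\label{lem:energy}
Let $\alpha\in\mathbb R^E$ satisfy $\alpha(E)=\ell\beta(E)$, and $\alpha(F)>\ell\beta(F)$ for all $\emptyset\neq F\subsetneq E$. Then the weights can be chosen so that $\ell\psi_e(e)=\alpha_e$ for all $e$. With these weights, every minimizer $r$ satisfies $r(e)\leq\alpha_e/2$ on every arc. If equality holds on $e$, then $r-\ell\psi_e$ is also a minimizer.
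\end{lemma}

\begin{proof}
By Edmonds~\cite{Ed}, the convex hull of the spanning trees is defined by $q(E)=|V|-1$ and $q(F)\leq|F|-\beta(F)$ for all $F$. So the point $q_e=1-\alpha_e/\ell$ is interior to it within the hyperplane $q(E)=|V|-1$. The function
\[
\theta\longmapsto\log\sum_T\exp\theta(T)-\sum_eq_e\theta_e \qquad(\theta\in\mathbb R^E)
\]
is therefore invariant under adding a constant to $\theta$, and tends to infinity modulo constants. Take a minimum and put $w_e=\exp\theta_e$. The vanishing of the gradient says that $\Pr(e\in T)=q_e$. Hence $\psi_e(e)=1-q_e=\alpha_e/\ell$.

A minimizer $r$ is orthogonal to every $dy$, and $r-\ell\psi_e\in\Lambda$. The remaining assertions follow from
\[
\|r-\ell\psi_e\|^2-\|r\|^2=\ell w_e\bigl(\alpha_e-2r(e)\bigr).\qedhere
\]
\end{proof}

An arc with $r(e)=\alpha_e/2$ is called \emph{tight} for $r$.

\subsection{Edge-density of $\CL$-critical signed graphs}

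\begin{theorem}\label{thm:main}
Let $\ell\geq3$. If $\hat G$ is a $\CL$-critical signed graph not in $\mathcal W_\ell$, then
\[
|E(G)|\geq\frac{\ell|V(G)|-\ell+4}{\ell-1}.
\]
\end{theorem}

By~\eqref{eq:rho}, the assertion is that $\rho(\hat G)\leq-4$. We prove a corresponding statement for all systems.

\begin{lemma}\label{lem:systems}
Let $G$ be a critical system.
\begin{enumerate}
\item If $\emptyset\neq F\subsetneq E$, then $\rho(F)\geq\rho(G)+2$.
\item We have $\rho(G)\leq-2$, with equality only if $G$ is a cycle.
\item If $\rho(G)=-3$, then $G$ is a cycle, a theta graph or a subdivision of $K_4$. In the last case, any two opposite branch paths have total length $\ell-1$, and $\gamma(T)\equiv\ell/2\pmod\ell$ for every triangle $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|V|$ and $m=|E|$. We use induction on $m$.

A nonempty proper subset $F$ of $E$ has a solution. The system $G/F$ then has none, so it contains a critical system $J$. By induction, $\rho(F\cup J)\leq\rho(F)-2$. Repeating this until $E$ is reached proves part~1. For the other parts, put $s=-\rho(G)$ and assume that $s\leq3$.

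\medskip\noindent\textbf{Step 1. Removing $2$-edge-cuts.}
Suppose that two arcs $e,f$ form an edge-cut, which they cross in opposite directions. Contract $f$, and give $e$ the length $L_e+L_f$ and the value $\gamma(e)+\gamma(f)$. Since $y$ can be translated on one side of the cut, this preserves solvability, also after other edges are deleted. The new system is critical and has the same $\beta$ and $\rho$.

By induction it is a cycle, a theta graph or a subdivision of $K_4$. These have maximum degree at most $3$, so $G$ contains a subgraph of the same kind. As $G$ is bridgeless and has the same $\beta$, it equals this subgraph. Unless $G$ is a cycle, $e$ and $f$ lie on one branch path, and all the conclusions pass to $G$. We may therefore assume that $G$ is a loop, or is loopless and $3$-edge-connected.

\medskip\noindent\textbf{Step 2. Tight Hamiltonian cycles.}
Put $\alpha_e=L_e+s/m$, so that $\alpha(E)=\ell\beta(E)$. For $\emptyset\neq F\subsetneq E$ we claim that
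\[
\alpha(F)-\ell\beta(F)=\rho(F)+\frac{s|F|}{m}>0.
\]
This follows from $\rho(F)\geq2-s$, unless $s=3$ and $\rho(F)=-1$. In that case the set $J$ above has $\rho(F\cup J)\leq-3$. By part~1 we get $F\cup J=E$, and $J$ has potential $-2$. Thus $G/F$ is a cycle, and by $3$-edge-connectivity it is a loop. So $|F|=m-1$, and the claim holds because $m\geq3$.

Choose weights by Lemma~\ref{lem:energy}. Let $r$ be any minimizer, and let $C$ be given by Lemma~\ref{lem:violated}. Then
\[
\frac{L(C)}2+1\leq r(C)\leq\frac{L(C)}2+\frac{s|C|}{2m},
\]
so $s|C|\geq2m$. If $G$ is a loop, then $s\geq2$ and we are done. Otherwise $2m\geq3n\geq3|C|$, and equality holds throughout. Thus $s=3$, the graph is cubic, and \emph{every minimizer has a directed Hamiltonian cycle of tight arcs}. If $n=2$, then $G$ is a theta graph. So let $n\geq4$. Being cubic and $3$-edge-connected, $G$ is then simple and $3$-connected.

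\medskip\noindent\textbf{Step 3. Comparing two minimizers.}
For every arc $e=uv$ we have
\begin{equation}\label{eq:max}
\phi_e(u)<\phi_e(t)<\phi_e(v)\qquad\text{for all }t\neq u,v.
\end{equation}
This follows from the maximum principle, since $\phi_e(u)<\phi_e(v)$ and both $G-u$ and $G-v$ are connected.

Fix a minimizer $r$, a tight Hamiltonian cycle $C$ for it, and an arc $e=uv$ of $C$. Then $r'=r-\ell\psi_e$ is a minimizer, so it has a tight Hamiltonian cycle $C'$. Away from the edge $uv$ we have $r'=r+\ell\,d\phi_e$, and both $r$ and $r'$ are at most $\alpha/2$. Hence, away from that edge, $\phi_e$ is nonincreasing along $C$ and nondecreasing along $C'$. By~\eqref{eq:max}, $C'$ must leave $v$ by the arc $vu$.

Let $t$ be the successor of $v$ on $C$, and let $t'$ be its predecessor on $C'$. Both cycles are Hamiltonian, so $t$ and $t'$ belong to the set $S$ of vertices at which $\phi_e$ attains its maximum over $V\setminus\{v\}$.

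We claim that $t\neq t'$. Otherwise the arc $f=vt$ has $r(f)=\alpha_f/2$ and $r'(f)=-\alpha_f/2$, which gives $\psi_e(f)=\psi_f(f)$. Let $h$ be the arc entering $v$ along its third edge. Then $\chi_e+\chi_h-\chi_f=d\mathbf 1_v$, so $\psi_f=\psi_e+\psi_h$ and $\psi_h(f)=0$. But $\psi_h(f)=\phi_h(v)-\phi_h(t)>0$ by~\eqref{eq:max}. This proves the claim.

The neighbors of $v$ are therefore $u,t,t'$, and $u\notin S$. By harmonicity, a vertex of $S\setminus\{t,t'\}$ has all its neighbors in $S$, so $\{t,t'\}$ would separate it from $v$. Hence $S=\{t,t'\}$, and $t'$ follows $t$ on $C$.

Since $e$ was arbitrary, the chord of $C$ at each vertex leads to the second successor of that vertex. Applying this at both ends of a chord gives $n=4$.

\medskip\noindent\textbf{Step 4. The case of $K_4$.}
Write $C=1234$. For $e=12$ we have shown that $\phi_e(3)=\phi_e(4)$. Harmonicity at $3$ and $4$ gives $w_{13}w_{24}=w_{14}w_{23}$. Likewise $e=23$ gives $w_{13}w_{24}=w_{12}w_{34}$. Hence $w_{ij}=\omega_i\omega_j$ for some positive numbers $\omega_i$, and after scaling $\sum\omega_i=1$. For $e=ij$ one checks that $\phi_e$ can be taken to be $\omega_i$ at $j$, $-\omega_j$ at $i$, and $0$ elsewhere. Thus $\alpha_{ij}=\ell(1-\omega_i-\omega_j)$. For opposite edges $e,f$ we get $\alpha_e+\alpha_f=\ell$, that is, $L_e+L_f=\ell-1$.

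The cycle $C$ and the cycles $C'$ obtained from $e=12$ and $e=23$ are the three $4$-cycles of $K_4$. Each is tight for some minimizer, whose sum on it is therefore $\ell$. So $\gamma$ vanishes modulo $\ell$ on all $4$-cycles. Orient the triangles as the faces of a tetrahedron. Any two of them add up to a $4$-cycle, so their $\gamma$-values are all $0$ or all $\ell/2$ modulo $\ell$. In the first case $0\in\Lambda$, contrary to Lemma~\ref{lem:violated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\hat G$ be $\CL$-critical with $\rho(\hat G)\geq-3$. It is neither a cycle nor a theta graph. By Lemma~\ref{lem:systems}, it is a subdivision of $K_4$ with all triangles negative, in which opposite branch paths have total length $\ell-1$. After switching, all branch paths are negative.

By the girth conditions, the triangle avoiding $i$ has length $\ell-2+2k_i$ for a positive integer $k_i$. Adding the four lengths gives $\sum k_i=\ell+1$. Adding two of them shows that the branch path opposite to $ij$ has length $k_i+k_j-1$. So the branch path $ij$ has length $\ell-k_i-k_j$, and $\hat G\in\mathcal W_\ell$.
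\end{proof}

\section{Constructions of sparse $\CL$-critical signed graphs}\label{sec:constructions}

\begin{theorem}\label{thm:sharp}
Let $\ell\geq4$ be composite and let $n\geq3\ell^2$. Then
\[
b(n,\ell)\leq g(n,\ell)\leq b(n,\ell)+1.
\]
If $\ell$ is even and $n\not\equiv\ell-4\pmod{2\ell-2}$, then $g(n,\ell)=b(n,\ell)$.
\end{theorem}

The examples are built from strings of negative $\ell$-cycles. Such strings appear in~\cite{NPW} for $\ell=4$, and Hu and Li~\cite{HL} used strings of odd cycles in a Steinberg-type problem.

Let $2\leq d\leq\ell/2$. A \emph{$d$-link} consists of a positive path of length $d$ and a negative path of length $\ell-d$ between two terminals. By Observation~\ref{obs:basic}, it allows exactly the differences $\pm d$ between them. After any edge is deleted, it also allows $d-2$ or $d+2$. A \emph{chain} is a sequence of $d$-links glued end to end at their terminals. It has potential $0$. We call its ends $u$ and $v$, and normalize colorings by $x(u)=0$. The \emph{type} of a connected signed graph is the pair $(s,\beta)$, where $s=-\rho$.

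\medskip\noindent\textbf{The signed graphs $A_N$.}
Let $\ell$ and $N\geq2$ be even, and take a chain of $N$ links with $d=\ell/2$. The possible values of $x(v)$ are $0$ and $\ell$. Add a positive $u$--$v$ path $R$ and a negative $u$--$v$ path, both of length $\ell-2$. Among the even values, the first excludes only $\ell$ and the second only $0$. So the resulting signed graph $A_N$ is not colorable.

Deleting an edge of either path frees one of these two values. Deleting an edge of a link allows a value $x(v)\equiv\pm2\pmod\ell$. Thus $A_N$ is critical, of type $(4,N+2)$.

\medskip\noindent\textbf{The signed graphs $B_N$.}
Take the same chain and the same path $R$. Let $u_1,u_2$ be the neighbors of $u$ in the first link; we may take $uu_1$ and $uu_2$ positive. Add a vertex $v'$, a positive edge $vv'$, and negative paths of length $\ell-2$ from $v'$ to $u_1$ and to $u_2$. In a coloring we would have $x(v)=0$. Then $x(v')\in\{1,-1\}=\{x(u_1),x(u_2)\}$, which the new paths forbid.

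If an edge of $R$ is deleted, take $x(v)=\ell$. If $vv'$ or an edge of a new path is deleted, take $x(v)=0$. If an edge of a link is deleted, choose a value $x(v)\equiv\pm2\pmod\ell$. When the first link is intact, one of $x(v)\pm1$ is available for $v'$. Otherwise the last link is intact, and recoloring it adds $\ell$ to $x(v)$. This gives four candidates for $x(v')$, of which at most two are forbidden. Thus $B_N$ is critical, of type $(5,N+3)$.

\medskip\noindent\textbf{The signed graphs $D_N$.}
Let $\ell=dq$ be odd, with $d,q\geq3$, and let $N\geq q$. In a chain of $N$ $d$-links, the possible values of $x(v)$ form the class of $Nd$ modulo $2d$. Add a $u$--$v$ path $R$ of length $d-2$, positive if $N$ is odd and negative if $N$ is even. Since $\ell\equiv d\pmod{2d}$, the values allowed by $R$ meet every class modulo $2d$ of the parity of $Nd$, except the class of $Nd$ itself. So there is no coloring.

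Deleting an edge of $R$ leaves a colorable signed graph. If an edge of a link is deleted, at least $q-1$ links remain intact, and the chain allows the whole class of $Nd-2$ or of $Nd+2$. Thus $D_N$ is critical, of type $(\ell-d+2,N+1)$.

\medskip\noindent\textbf{Changing the type.}
Let $Q$ consist of two negative $\ell$-cycles sharing just one edge $pp'$ and its ends. Its \emph{terminals} $t,t'$ are the other two neighbors of $p$. Take the three edges at $p$ positive. Then every coloring has
\[
x(t)=2x(p)-x(p')=x(t').
\]
After any edge is deleted, $x(t)-x(t')=\pm2$ is also possible. For $pp'$, this holds because two positive even $t$--$t'$ paths remain. For another edge, say on the cycle through $t$, color $(p,p',t')$ by $(0,1,-1)$. Then take $x(t)=-3$ if the deleted edge is $pt$, and $x(t)=1$ otherwise.

Each of $A_N,B_N,D_N$ becomes colorable if $R$ is lengthened by two positive edges. Hence, if we detach $R$ from $u$ and reattach it through $j$ copies of $Q$ in series, the result is again critical. Its type changes from $(s,\beta)$ to $(s+j,\beta+2j)$. For even $\ell$ we obtain all types with
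\begin{equation}\label{eq:types}
s\geq4,\ \beta\geq2s-4,\ \beta\text{ even},\qquad\text{or}\qquad s\geq5,\ \beta\geq2s-5,\ \beta\text{ odd}.
\end{equation}
For odd $\ell=dq$, put $s_0=\ell-d+2$. We obtain all types with $s\geq s_0$ and $\beta\geq q+1+2(s-s_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound is Theorem~\ref{thm:main}. A signed graph of type $(s,\beta)$ has $(\ell-1)\beta+1-s$ vertices and $\ell\beta-s$ edges. Write $n=(\ell-1)\beta+1-s$ with $4\leq s\leq\ell+2$, and note that $\beta>3\ell$. Type $(s,\beta)$ has $n$ vertices and $b(n,\ell)$ edges. Type $(s+\ell-1,\beta+1)$ has $n$ vertices and one more edge.

For odd $\ell$, the first type has been constructed if $s\geq s_0$, and the second if $s<s_0$. For even $\ell$, the first type satisfies~\eqref{eq:types} unless $s=4$ and $\beta$ is odd. This exception is the case $n\equiv\ell-4\pmod{2\ell-2}$, and there the second type satisfies~\eqref{eq:types}.
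\end{proof}

\section{Application to $C_{-4}$-critical signed graphs}\label{sec:four}

From now on $\ell=4$, so colors lie in $\Z_8$. A critical signed graph is \emph{extremal} if $3|E|=4|V|$, that is, if $\rho=-4$. A \emph{$j$-vertex} is a vertex of degree $j$. A \emph{thread} is a path of length $2$ whose middle vertex is a $2$-vertex. An edge is \emph{short} if both its ends have degree at least $3$.

Among the even differences between its ends, a negative thread forbids only $0$ and a positive thread forbids only $4$. If the ends of a colored thread are congruent modulo $4$, its middle vertex has two possible colors.

As in~\cite{NPW}, $T_2(\Sigma)$ is obtained from a signed multigraph $\Sigma$ by replacing each edge with a thread of the opposite sign. The signed multigraph $\tilde C_j$ is a $j$-cycle with each edge doubled into a positive and a negative edge. The signed graphs $T_2(K_5,+)$ and $T_2(\tilde C_{2k+1})$ are critical by~\cite{NPW}. They are extremal, of orders $15$ and $6k+3$.

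\begin{theorem}\label{thm:extremal}
Every extremal signed graph on more than $12$ vertices is $T_2(K_5,+)$ or $T_2(\tilde C_{2k+1})$ for some $k$.
\end{theorem}

We use the following facts from~\cite[Section~3]{NPW}. A critical signed graph is simple, bipartite and $2$-connected. Its $2$-vertices are pairwise nonadjacent, and every $4$-cycle through a $2$-vertex is negative. Every signature on the underlying graph of $\hat W$ that is not equivalent to that of $\hat W$ is colorable.

Also, no $3$-vertex of a critical signed graph is an end of three threads, or of two threads with the same other end. In either case any coloring of the rest would extend.

Finally, let $F$ be a proper subgraph of an extremal $\hat G$ with $\rho(F)\leq-1$. For any coloring of $F$,
\begin{equation}\label{eq:quotient}
\hat G/F\text{ is a critical system of potential }-4-\rho(F).
\end{equation}
Indeed, a critical subsystem $J$ of $\hat G/F$ has $\rho(F\cup J)\leq-3$, so $F\cup J=E$ by Lemma~\ref{lem:systems}.

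The signed graph $\hat W$ consists of a vertex $o$, three positive \emph{spokes} $oy_1,oy_2,oy_3$, and three negative threads $y_im_{ij}y_j$. Removing a thread leaves $Q$. Let $\Omega$ be obtained by replacing $oy_3$ with a path $ou_1u_2y_3$ of positive edges; this is $\Omega_1$ in~\cite{NPW}. Both $Q$ and $\Omega$ have potential $-1$. Splitting a vertex of $\hat W$ into two nonisolated vertices, and joining them by a positive path of length $2$, amounts to lengthening one edge. The result therefore contains $Q$ or $\Omega$.

We need four kinds of small signed graphs.
\begin{itemize}
\item $\Gamma$, on $6$ vertices, is a $4$-cycle of positive edges with a negative thread between each pair of opposite vertices.
\item $\Phi$, on $9$ vertices, is a path $p_1p_2hp_3p_4$ of positive edges, with negative threads $hp_1$, $hp_4$, $p_2p_3$ and a positive thread $p_1p_4$.
\item A \emph{first sum}, on $12$ vertices, is obtained by splitting a vertex of $\hat W$ into two nonisolated vertices and identifying them with the terminals $t,t'$ of $Q$.
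\item A \emph{second sum}, on $12$ vertices, is obtained from two copies of $\hat W$, switched so that a chosen spoke is positive in one and negative in the other. The two spokes are deleted and their ends are identified in pairs, in either way.
\end{itemize}

\begin{lemma}\label{lem:small}
An extremal signed graph $\hat K$ containing $Q$ or $\Omega$ is $\Gamma$, $\Phi$, a first sum or a second sum.
\end{lemma}

\begin{proof}
Let $F$ be a copy of $Q$ if there is one, and a copy of $\Omega$ otherwise. Call two vertices of $F$ \emph{tied} if their difference is in $\{\pm1\}$ for all colorings of $F$, or in $\{\pm3\}$ for all colorings of $F$. By~\eqref{eq:quotient} and Lemma~\ref{lem:systems}, there are three possibilities for $\hat K/F$.
\begin{itemize}
\item[(a)] It is a loop. Then $\hat K$ is $F$ with one more edge. No coloring of $F$ extends, so the ends of this edge are tied.
\item[(b)] It is a theta graph with five edges. A path of length $3$ imposes no constraint, so the paths have lengths $1,2,2$. As $\hat K$ is bipartite, the contracted vertex is on both triangles. So $\hat K$ is $F$ with a new vertex $z$, an edge $za$, and threads from $z$ to vertices $b,c$ of $F$. The threads must always forbid both colors that $a$ allows at $z$. Hence $a$ is tied to $b$ and to $c$, and always $x(b)-x(c)=\pm2$.
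\item[(c)] It is a subdivision of $K_4$. At least two vertices of $F$ are \emph{attachments}, that is, incident with edges outside $F$. Any two edges at the contracted vertex lie on a common cycle. By Lemma~\ref{lem:systems}, the $\gamma$-value of this cycle modulo $4$ does not depend on the coloring of $F$. So any two attachments have a constant difference. Since colorings can be negated, this difference is $0$ or $4$.
\end{itemize}

Suppose that $F=Q$. Its coloring is unique up to translation and negation. In case~(a) we get $\Gamma$. In case~(b), $b$ and $c$ are opposite on one of the two $4$-cycles. The vertex $a$ is not on that cycle, since otherwise the other cycle would be superfluous. This gives $\Phi$, the signs being forced. In case~(c), the attachments are the two terminals, up to a symmetry of $Q$. Then $\hat K/F$ is a critical signed graph of potential $-3$, hence $\hat W$, and $\hat K$ is a first sum.

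Suppose that $F=\Omega$. Take $y_1m_{12}$, $y_3m_{13}$, $y_3m_{23}$ positive. Up to translation and negation, the colorings give $(o,u_1,u_2,y_3)$ the values $(0,1,2,3)$, and give $(y_1,y_2,m_{12},m_{13},m_{23})$ the values
\[
(1,\,-1,\,2,\,4,\,2\text{ or }4)\qquad\text{or}\qquad(-1,\,1,\,-2,\,2\text{ or }4,\,4).
\]
No two vertices have constant difference $0$ or $4$, which excludes~(c). The only nonadjacent tied pair is $\{o,y_3\}$. In case~(a), $\hat K$ would thus properly contain $\hat W$.

In case~(b), $ab$ and $ac$ are not both edges, since otherwise the two $4$-cycles through $za$ would form $Q$. So we may assume that $\{a,b\}=\{o,y_3\}$ and that $ac$ is an edge. The condition $x(b)-x(c)=\pm2$ forces $c$ to be the neighbor of $a$ on $ou_1u_2y_3$. The thread $zb$ must then be positive and the thread $zc$ negative. This is a second sum.
\end{proof}

The next proof uses the identification of vertices and the discharging rule of~\cite{NPW}.

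\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Call $T_2(K_5,+)$ and the $T_2(\tilde C_{2k+1})$ \emph{standard}. By Lemma~\ref{lem:small}, it suffices to show that every extremal signed graph is standard or contains $Q$ or $\Omega$. Let $\hat G$ be a smallest counterexample.

Give each vertex $v$ the charge $3d(v)-8$. The total is $0$. Let each $2$-vertex take $1$ from each neighbor. The final charges show that one of the following holds.
\begin{itemize}
\item[(i)] Some $3$-vertex is an end of two threads.
\item[(ii)] The maximum degree is at most $4$, each $3$-vertex is an end of exactly one thread, and each $4$-vertex is an end of four threads.
\end{itemize}

Suppose that there is no $3$-vertex. Then $\hat G=T_2(\Sigma)$, where $\Sigma$ is $2$-connected and $4$-regular. By~\cite[Section~4]{NPW}, $\Sigma$ has no proper signed coloring with the colors $\pm1,\pm2$. Schweser and Stiebitz~\cite{SS} proved that a $2$-connected signed multigraph is degree-choosable unless it is a balanced complete graph, a balanced odd cycle, an unbalanced even cycle, or a doubled complete graph or odd cycle. Hence $\hat G$ is standard, a contradiction.

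\medskip\noindent\textbf{Choice of a vertex.}
We claim that there is a $3$-vertex $v$, with a thread to a vertex $c$, whose other two edges $vv_2,vv_3$ lie on no common negative $4$-cycle.

In case~(i), let $v$ have threads to $b$ and $c$, and a short edge to $a$. If neither choice of thread works, then $ab$ and $ac$ are edges, and $\hat G$ contains $Q$.

In case~(ii), the short edges form disjoint cycles. Let $Z$ be one of them, and suppose that any two consecutive edges of $Z$ lie on a negative $4$-cycle. If $Z$ is not itself a negative $4$-cycle, each of these cycles is completed by a thread, and two consecutive ones form $Q$. So $Z=z_0z_1z_2z_3$ is negative, say with only $z_3z_0$ negative. No thread joins two vertices of $Z$, as it would lie on a positive $4$-cycle.

Color everything outside $Z$ and its four threads. This forbids one color $f_i$ at each $z_i$. If no coloring $x(z_i)=x(z_0)+\varepsilon i$ is available, then for both $\varepsilon=\pm1$ the numbers $f_i-\varepsilon i$ run through the four candidates for $x(z_0)$. Summing gives $\sum f_i-6\equiv\sum f_i+6\pmod8$, which is false. This proves the claim.

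\medskip\noindent\textbf{The reduction.}
Switch so that $vv_2$ and $vv_3$ are positive. Delete $v$ and the middle vertex of its thread to $c$, and identify $v_2$ with $v_3$. The result satisfies the girth conditions. It is not colorable, because a coloring would leave two colors for $v$, and $c$ forbids only one. So it contains a critical signed graph $\hat K$, which must use edges at both $v_2$ and $v_3$.

The edges of $\hat K$, together with $vv_2$ and $vv_3$, form a proper subgraph $F$ of $\hat G$ with $\rho(F)=\rho(\hat K)+2$. If $\hat K=\hat W$, then $F$ contains $Q$ or $\Omega$. So $\rho(F)\leq-2$ by Theorem~\ref{thm:main}. By~\eqref{eq:quotient} and Lemma~\ref{lem:systems}, $\rho(F)=-2$ and $\hat G/F$ is a cycle with two edges. Thus $F$ omits only the thread $vc$, and $\hat K$ is extremal. By minimality, $\hat K$ is standard or is listed in Lemma~\ref{lem:small}.

\medskip\noindent\textbf{Case (i).}
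Here $\hat K=\hat H+ab$, where $\hat H$ is $\hat G$ without $v$ and the middle vertices of its two threads. The edge $ab$ is short in $\hat K$, and $\hat H$ contains neither $Q$ nor $\Omega$. In every coloring of $\hat H$, the two threads forbid both colors that $a$ allows at $v$. Therefore
\begin{equation}\label{eq:frozen}
x(c)\text{ is determined by }x(a),x(b),\text{ and is congruent to neither modulo }4.
\end{equation}

Standard signed graphs have no short edge. In $\Gamma$, each short edge is avoided by a copy of $Q$, and the same holds for $p_1p_2$ and $p_3p_4$ in $\Phi$. In a second sum, a short edge of one half is avoided by a copy of $\Omega$, formed by the other half and a path of length $3$. In a first sum, $ab$ must belong to the copy of $Q$ in the definition. It is not $pp'$, because the split copy of $\hat W$ together with $tpt'$ contains $Q$ or $\Omega$. Up to symmetry, two possibilities remain.

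\begin{itemize}
\item $\hat H=\Phi-hp_2$. Put $x(h)=0$ and $x(p_2)=3$. Then $(p_1,p_3,p_4)$ can be colored $(2,1,2)$ or $(4,-1,-2)$. These choices differ at all three vertices, and at the middle vertex of the thread $hp_4$. Each other middle vertex has two possible colors under one of the choices. So no vertex satisfies~\eqref{eq:frozen}.

\item $\hat H$ is a first sum without the edge $pt$. Let $U$ be the split copy of $\hat W$. It has a coloring with $x(t)-x(t')=2$, since $\hat K-pp'$ is colorable and $\hat W$ is not. It also has one with difference $4$, since switching at $t$ and identifying $t$ with $t'$ gives a signature inequivalent to that of $\hat W$.

Put $x(p)=0$ and $x(t)=3$. First color $(p',t')$ by $(1,-1)$. Replacing $x$ by $6-x$ on $U$ fixes the colors of $t,t'$ and changes every color not congruent to $x(t)$ modulo $4$. So $c\notin U$. Next color $(p',t')$ by $(-1,1)$. This changes the colors of $p'$ and of the middle vertex of the thread $p't'$. It also leaves two colors for the middle vertex of the thread $p't$. Again no vertex satisfies~\eqref{eq:frozen}.
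\end{itemize}

\noindent\textbf{Case (ii).}
The identified vertex has degree $4$ in $\hat K$. The vertex $c$ has degree $3$ in $\hat G$, since otherwise it would be a $3$-vertex with three threads in $\hat K$. As $\hat K$ is simple, $c$ is not adjacent to both $v_2$ and $v_3$. So one of its neighbors is a $3$-vertex of $\hat K$. Every $3$-vertex of $\hat K$ is an end of a thread, and only the two neighbors of $c$ can be $3$-vertices with two threads.

This excludes the standard signed graphs, which have no $3$-vertex, and $\Gamma$, which has no $4$-vertex. It excludes first sums, where $p$ is an end of no thread. It also excludes second sums, which have four $3$-vertices with two threads. Hence $\hat K=\Phi$, the identified vertex is $h$, and $c$ is the middle vertex of the thread $p_1p_4$.

Each of $v_2,v_3$ receives one edge and one thread from $h$. We may assume that $v_2p_2$, $v_3p_3$, $cp_1$ and $cp_4$ are positive edges. Color $(p_1,c,p_4)$ by $(-1,0,1)$. This extends to $F$ with
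\[
(p_2,v_2,v,v_3,p_3)=(-2,-3,4,3,2).
\]
It also extends with $(0,1,2,3,2)$ if the threads are $v_2p_1$ and $v_3p_4$, and with $(-2,-1,0,1,2)$ if they are $v_2p_4$ and $v_3p_1$. So $v$ has two possible colors, and the thread $vc$ forbids only one. Thus $\hat G$ is colorable, a contradiction.
\end{proof}

\begin{corollary}\label{cor:four}
For every $n\geq9$,
\[
g(n,4)=\begin{cases}\frac{4n}{3}+1&\text{if $6\mid n$ and $n\geq18$,}\\[2pt] \lceil\frac{4n}{3}\rceil&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
The lower bounds follow from Theorems~\ref{thm:main} and~\ref{thm:extremal}, since standard signed graphs have odd order. The types~\eqref{eq:types} with $4\leq s\leq7$ give the upper bounds for all $n\notin\{10,12,13,18\}$. An extremal signed graph on $12$ vertices is given in~\cite[Section~4]{NPW}. The Haj\'os construction in that section, with $\Gamma$ as one part, adds four vertices and six edges to any critical signed graph. Apply it to $\Gamma$ and to our examples of orders $9$ and $14$. This gives orders $10,13,18$ with $14,18,25$ edges.
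\end{proof}

We expect the last residue class to behave in the same way for longer even cycles. By Theorem~\ref{thm:sharp}, the following would determine $g(n,\ell)$ for every even $\ell$ and all large $n$.

\begin{conjecture}
For each even $\ell\geq6$, we have $g(n,\ell)=b(n,\ell)+1$ for all sufficiently large $n\equiv\ell-4\pmod{2\ell-2}$.
\end{conjecture}

\end{document}
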